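\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate,hyperref}

\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\cM{\mathcal{M}}
\def\barM{\overline{\mathcal{M}}}
\def\barH{\overline{\mathcal{H}}}
\def\barB{\overline{\mathcal{B}}}
\def\inn{\mathrm{in}}
\def\out{\mathrm{out}}
\def\Fell{F^{\mathrm{ell}}}
\def\sE{\mathsf{E}}
\def\wt{\widetilde}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A uniform bound for non-tautological Hurwitz cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Hurwitz cycle of covers of degree $d\ge2$ of curves of genus $h\ge12$ is non-tautological, whatever the ramification. This includes \'etale covers. For $h\ge2$ and covers with $b$ simple branch points and $m$ marked fibers, it suffices that $h+b/2+m\ge12$. This enlarges the range of a theorem of Lian and removes its hypothesis on the Fourier coefficients of $\eta^{48}$. For $h=1$, we remove that hypothesis when a full fiber is marked, or when the source has genus at least $9\log_2d+37$.
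\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tautological classes}

The tautological ring $RH^*(\barM_{g,n})\subset H^*(\barM_{g,n})$ is spanned by the pushforwards of monomials in $\psi$ and $\kappa$ classes from boundary strata. A basic problem is to decide which geometrically defined cycles lie in it.

A \emph{Hurwitz cycle} is the class swept out by the sources of all degree $d$ covers of genus $h$ curves with prescribed ramification profiles, possibly with marked points (Definition \ref{def_cycle}). Faber--Pandharipande \cite{fp} proved that for $h=0$ every Hurwitz cycle is tautological. We will show that for $h\ge12$ and $d\ge2$ none is.

\subsection{Known non-tautological Hurwitz cycles}

The first examples are due to Graber--Pandharipande \cite{gp}. They are the double covers with two branch points, for large odd $h$, and a bielliptic locus in $\barM_{2,20}$. Van Zelm \cite{vz} treated bielliptic curves of genus $g\ge2$ with $m$ conjugate pairs whenever $g+m\ge12$.

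Lian considered simply branched covers of any degree, with $b=(2g-2)-d(2h-2)$ branch points. As in \cite{lian}, we write $\barH_{g/h,d,(m_2)^2(m_d)^d,n}$ for the Hurwitz cycle in which one marks two points in each of $m_2$ unbranched fibers, all points in $m_d$ further unbranched fibers, and $n$ ramification points. Put
\[
\eta(q)^{24}=\sum_{d\ge1}\tau(d)q^d,\qquad \eta(q)^{48}=\sum_{d\ge2}a_dq^d.
\]

\begin{thm}[{\cite[Theorem 1.3]{lian}}]\label{lian_thm}
If $a_d\ne0$, then $\barH_{g/h,d,(m_2)^2(m_d)^d,n}$ is non-tautological under each of the following sets of conditions.
\begin{itemize}
\item \underline{$h=1$}: $g\ge2$ and $g+m_2\ge12$.
\item \underline{$h>1$, $d=2$}: $b\ge2$, $m_2\ge1$, and $g+m_2\ge2h+10$.
\item \underline{$h>1$, $d>2$}: $b\ge2$, $m_d\ge(d-3)(h-1)+1$, and $g+m_2+m_d\ge(2d-3)(h-1)+12$.
\end{itemize}
\end{thm}

It is not known whether $a_d\neq0$ for all $d$.

Later work has concentrated on the open moduli space. Arena, Canning, Clader, Haburcak, Li, Mok and Tamborini \cite{acc} use holomorphic forms of top degree on $\barM_{h,k}$ to show that infinitely many double cover loci with $h=1,2$ are non-tautological on $\cM_{g,2m}$; see also \cite{ft}. Garc\'ia--Greer--Iribar L\'opez \cite{ggi} show that the $d$-elliptic classes on $\cM_g$ are the coefficients of a cusp form of weight $2g$.

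\subsection{New results}

Our main theorem allows arbitrary ramification.

\begin{thm}\label{main_general}
Consider a Hurwitz cycle with target genus $h\ge2$ and degree $d\ge2$, in which $m\ge0$ unbranched fibers each carry at least two marked points. Let $b_2\ge0$ be the number of branch points whose profile has a part equal to $2$. If
\[
h+\lfloor b_2/2\rfloor+m\ge12,
\]
then the cycle is non-tautological. In particular, every Hurwitz cycle with $h\ge12$ and $d\ge2$ is non-tautological.
\end{thm}

For simple branching we have $h+b_2/2=g-(d-1)(h-1)$. Together with separate arguments for $h=1$, this gives the following strengthening of Theorem \ref{lian_thm}.

\begin{thm}\label{main_simple}
Let $h\ge1$, $d\ge2$, $g\ge2$ and $0\le n\le b$, and suppose that
\[
g+m_2+m_d\ge(d-1)(h-1)+12.
\]
Then $\barH_{g/h,d,(m_2)^2(m_d)^d,n}$ is non-tautological in the following cases.
\begin{itemize}
\item \underline{$h>1$}: always.
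\item \underline{$h=1$, $m_d\ge1$}: always.
\item \underline{$h=1$, $m_d=0$}: if $a_d\neq0$, or if $g+m_2\ge9\log_2d+37$.
\end{itemize}
\end{thm}

For $h>1$, the hypothesis on $a_d$ is gone, neither marked points nor branch points are required, and the numerical bound is strictly smaller for every $(h,d)$. It follows in particular that the unpointed cycle is non-tautological for $g$ large in terms of $h$ and $d$, as predicted in \cite[Conjecture 1]{lian}. For $h\ge12$ the conclusion holds for every $g$ for which covers exist. All of these cycles are then also non-tautological in the Chow ring.

Some inequality is necessary in Theorem \ref{main_general}. A Hurwitz cycle with $b$ branch points has dimension $3h-3+b+m$, and all cycles of dimension at most $7$ are tautological in cohomology \cite[Theorem 1.5]{clp}. For simple branching and $h\ge2$, our theorem covers all Hurwitz cycles of dimension at least $31$. It leaves only finitely many triples $(h,b,m)$ undecided, independently of $d$.

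We do not prove that the constant $12$ is optimal. Nor can we dispense with the condition $a_d\ne0$ when $h=1$, $m_d=0$ and $g+m_2$ lies below the logarithmic bound.

\subsection{Summary of proof}

As in \cite{gp,vz,lian}, we pull back to a boundary stratum with two genus $1$ vertices and integrate against $\omega\otimes\overline\omega$, where $\omega$ is the holomorphic $11$-form on $\barM_{1,11}$. Eleven pairs of half-edges must be accounted for. In earlier work, each pair comes from a marked fiber or from two branch points. We also let a \emph{handle of the target} supply a pair, in the form of an elliptic bridge between the two vertices. The proof of Theorem \ref{main_general} has three steps.

\begin{itemize}
\item \underline{Step 1 (\S\ref{sec_double}):} We evaluate the resulting class on a space of double covers. The bridges can be permuted, so the answer is an alternating sum over involutions. It is non-zero for a $2$-adic reason.
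\item \underline{Step 2 (\S\ref{sec_excess}):} We consider degree $d$ covers which contain such a double cover, attached at two nodes. The intersection has excess dimension, but the excess class is minus the sum of a nef class and an effective divisor. These covers therefore give a non-zero total contribution, and no Hurwitz numbers need to be computed.
\item \underline{Step 3 (\S\ref{sec_other}):} We show that all other covers contribute zero.
\end{itemize}

For $h=1$ (\S\ref{sec_elliptic}), the geometry is Lian's, carried out with cusp forms of any weight, as was done for $d=2$ in \cite{acc}. The additional ingredients are two arithmetic lemmas.

\subsection{Conventions}

The ground field is $\bC$, and cohomology has complex coefficients. Moduli spaces are stacks. The genus of a nodal curve is its arithmetic genus, but the genus of an irreducible component means its geometric genus. A \emph{rational tail} is a connected subcurve of genus $0$, possibly reducible, which meets the rest of the curve in one node.

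\section{Preliminaries}

\subsection{Tautological classes}

A class on a product of moduli spaces of stable curves has \emph{tautological K\"unneth decomposition} (TKD) if it lies in the tensor product of the tautological rings. We use two sources of such classes.

\begin{prop}[{\cite[Proposition 1]{gp}}]\label{gp_prop}
The pullback of a tautological class along a boundary map $\xi_\Gamma:\barM_\Gamma\to\barM_{g,n}$ has TKD.
\end{prop}

\begin{thm}[{\cite[Theorem 2]{fp}}]\label{fp_thm}
Consider the space of all admissible covers of genus $0$ curves by possibly disconnected curves, with the genus, degree and profiles of each connected component prescribed. Its fundamental class pushes forward to a class with TKD on the product of the moduli spaces of the pointed connected components.
\end{thm}

\subsection{Holomorphic forms on $\barM_{1,N}$}

Let $\Phi$ be a non-zero cusp form of weight $N+1$ for $\mathrm{SL}_2(\mathbb Z)$, so that $N$ is odd. Write a point of $\cM_{1,N}$ as $(\bC/\langle1,z\rangle;\zeta_1,\dots,\zeta_{N-1},0)$. Then
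\[
\omega=\Phi(z)\,dz\wedge d\zeta_1\wedge\dots\wedge d\zeta_{N-1}
\]
extends to a holomorphic form of top degree on $\barM_{1,N}$; see \cite[\S2.3]{handbook} and \cite[\S2.2]{clp}. It is alternating in the first $N-1$ points, and $\int\omega\wedge\overline\omega\neq0$. For reasons of type, $\omega\cdot\psi_i=0$, and the pullback of $\omega$ along any non-dominant map vanishes.

\subsection{Hurwitz spaces and admissible covers}

Fix $h\ge1$, $d\ge2$, $m\ge0$, and a possibly empty list $\mu=(\mu_1,\dots,\mu_b)$ of partitions of $d$ different from $(1^d)$. The \emph{ramification} of a partition is its size minus its length. We assume that the total ramification of $\mu$ is even, and that the genus $g$ given by the Riemann--Hurwitz formula is at least $2$. Parity is the only obstruction to the existence of covers, by the following result, which goes back to Husemoller.

\begin{thm}[{see \cite{eks}}]\label{existence}
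On a smooth curve of positive genus, any list of partitions of a positive integer with even total ramification is realized by a connected cover which has these profiles over prescribed points and is unbranched elsewhere.
\end{thm}

Let $\barH$ be the Harris--Mumford space \cite{hm} of admissible covers $f:X\to Y$ of degree $d$ of the following kind. The curve $X$ is connected, and $Y$ is a stable curve of genus $h$ with $b+m$ marked points. The profile over the $j$-th marked point is $\mu_j$ for $j\le b$, and $f$ is unbranched over all other smooth points. All points of the $b+m$ marked fibers are labeled.

The map $\barH\to\barM_{h,b+m}$ is proper, quasi-finite and flat. Locally it is given by equations $t_y=s_x^{r_x}$. Here $x$ runs over the nodes of $X$, $r_x$ is the ramification index, and $s_x$, $t_y$ are smoothing parameters of $x$ and $y=f(x)$.

\begin{defn}\label{def_cycle}
Let $P$ be a set of labeled points containing at least two points from each of the $m$ unbranched fibers. Let $\phi:\barH\to\barM_{g,P}$ send $f$ to the stabilization $X^{\mathrm{st}}$ of $(X,P)$. The associated \emph{Hurwitz cycle} is $\phi_*[\barH]\in H^*(\barM_{g,P})$.
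\end{defn}

The preimage in $X$ of a node $e$ of $X^{\mathrm{st}}$ is a node or a tree of rational curves. The \emph{chain} of $e$ is the sequence of nodes of $X$ met on crossing this preimage from one branch of $e$ to the other. Up to a unit, the smoothing parameter of $e$ is
\[
s_e=\prod_{x\text{ in the chain of }e}s_x.
\]

\begin{lem}\label{subcurves}
Let $f:X\to Y$ be a cover in $\barH$, and let $T\subset X$ be a connected subcurve of genus $g_T$ meeting the rest of $X$ in $r\ge1$ nodes.
\begin{enumerate}[(a)]
\item If $f(T)=Y$, then $h\le g_T+r-1$.
\item If $r=1$, then the image of the attaching node separates $Y$. If also $g_T=0$, then $f(T)$ is a rational tail attached at that image.
\end{enumerate}
\end{lem}

\begin{proof}
Pullback of differentials gives a map $H^0(Y,\omega_Y)\to H^0(T,\omega_X|_T)$, whose target has dimension $g_T+r-1$. It is injective if $f(T)=Y$, which proves (a).

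In (b), let $x$ be the attaching node. The degree of $T$ is the same over the two branches of every node of $Y$ except $f(x)$, where it jumps. So $f(x)$ is separating. If $g_T=0$, then by (a) the image $f(T)$ is one of the two sides. Differentials on that side pull back injectively to $T$, so it has genus $0$.
\end{proof}

Let $R$ be a component of $Y$, with normalization $\wt R$. A point of $\wt R$ lying over a node of $Y$ is called \emph{essential} unless that node joins $R$ to a rational tail not containing $R$. We will often use Lemma \ref{subcurves}(b) in the following form: \emph{no rational tail is attached to a component of $X$ at a point lying over an essential point.}

\section{Pairing Hurwitz cycles with boundary classes}\label{sec_pairing}

\subsection{Pullback to a boundary stratum}

For a stable graph $\Gamma$, put
\[
F_\Gamma=\barH\times_{\barM_{g,P}}\barM_\Gamma.
\]
Locally, $F_\Gamma$ is cut out in $\barH$ by the functions $s_e$, where $e$ runs over the edges of $\Gamma$. It carries the refined pullback $\xi_\Gamma^![\barH]\in A_*(F_\Gamma)$.

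A \emph{type} $\theta$ consists of the combinatorial data of a cover in $F_\Gamma$ (dual graphs, genera, degrees, ramification indices, labels and $\Gamma$-structure), together with a choice of one node in the chain of each edge of $\Gamma$. We require every node of the target to lie under a chosen node. There is a gluing map
\[
\barH_\theta=\prod_v\barH_v\longrightarrow F_\Gamma.
\]
Here $v$ runs over the components of the target, and $\barH_v$ is the space of all admissible covers with the data prescribed over $v$.

\begin{prop}[{\cite[Propositions 3.2, 3.3 and \S3.4]{lian}, building on \cite{svz}}]\label{expansion}
The class $\xi_\Gamma^![\barH]$ is a sum, over types $\theta$, of pushforwards of polynomials in $\psi$ classes on $\barH_\theta$. If $\Gamma$ has one edge, these polynomials are positive constants.
\end{prop}

In \cite{lian} the terms are pushed forward to $\barM_\Gamma$, but they are obtained from the excess intersection formula, which is an identity on $F_\Gamma$.

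\subsection{Test classes}\label{sec_test}

Suppose that $\Gamma$ has two genus $1$ vertices $v_1,v_2$ without loops. Suppose that each has $N$ distinguished half-edges (possibly legs), numbered $1,\dots,N$. Let $\rho_1,\rho_2:\barM_\Gamma\to\barM_{1,N}$ be the resulting maps, and let $\beta$ be a class with TKD on the factors of the other vertices. For a cycle $Z$ on $F_\Gamma$, set
\[
\Lambda(Z)=\int_Z\rho_1^*\omega\cdot\rho_2^*\overline\omega\cdot\beta.
\]
Since $\omega$ has odd degree, Proposition \ref{gp_prop} gives our criterion:
\begin{equation}\label{criterion}
\Lambda(\xi_\Gamma^![\barH])\ne0\quad\Longrightarrow\quad\phi_*[\barH]\text{ is non-tautological.}
\end{equation}

Let $U\subset\cM_{1,N}$ be the dense open set on which no two marked points differ by a torsion point of order at most $d$. Let $F^\circ\subset F_\Gamma$ be the preimage of $U\times U$. A subvariety disjoint from $F^\circ$ fails to dominate one of the two factors, so $\Lambda$ vanishes on it. By excision, $\Lambda$ factors through $A_*(F^\circ)$. Hence every open and closed subset of $F^\circ$ has a well-defined \emph{contribution} to $\Lambda(\xi_\Gamma^![\barH])$.

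At a point of $F^\circ$, the vertex $v_i$ determines a smooth genus $1$ component $E_i\subset X$ with $N$ \emph{special points}. Let $\Fell\subset F^\circ$ be the locus where $E_1$ and $E_2$ lie over the same component $E\subset Y$, and $E$ has genus $1$. There the maps $E_i\to\wt E$ are \'etale of degree at most $d$. By the choice of $U$, \emph{the special points of $E_i$ have distinct images in $\wt E$}.

The next lemma is modeled on \cite[Lemma 5.2]{lian}.

\begin{lem}\label{elliptic_locus}
The locus $\Fell$ is open and closed in $F^\circ$, and its complement contributes zero.
\end{lem}

\begin{proof}
Consider a one-parameter specialization within $F^\circ$. The limit of $E_i$ is a smooth genus $1$ curve with rational trees attached, and it surjects onto the limit of $f(E_i)$. If $f(E_i)$ is rational, so are all components of its limit. If $f(E_i)$ has genus $1$, it is isogenous to $E_i$, so its limit has a component of genus $1$. That component must be covered by the genus $1$ component of the limit of $E_i$. Finally, the limits of distinct components of $Y$ have no component in common. So membership in $\Fell$ is preserved under both specialization and generization.

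It remains to show that $\Lambda$ kills the term of Proposition \ref{expansion} for each type $\theta$ in which $E_1,E_2$ lie over distinct components, or over the same rational component. By Proposition \ref{gp_prop}, the factors of the integrand other than $\omega$ and $\overline\omega$ are sums of products of tautological classes on the moduli spaces of the components of $X$.

In the first case, the integral is a sum of products of integrals over the spaces $\barH_v$. The integrand on the factor containing $E_1$ has odd degree, so the result is zero. In the second case, we apply Theorem \ref{fp_thm} to the factor containing $E_1$ and $E_2$. Each resulting term involves the integral of an odd class over the moduli space of $E_1$, and so vanishes.
\end{proof}

\begin{lem}\label{twins}
Let $e_1\neq e_2$ be edges joining $v_1$ to $v_2$. An open and closed subset of $F^\circ$ along which $s_{e_1}/s_{e_2}$ is a unit contributes zero.
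\end{lem}

\begin{proof}
Pull back first to the stratum in which $e_1$ is smoothed, and then to $\barM_\Gamma$. Along the subset in question, the last equation $s_{e_1}=0$ holds identically after the first step. So the second step is multiplication by the first Chern class $-\psi-\psi'$ of the normal line of $e_1$. These $\psi$ classes live on $v_1$ and $v_2$, and we may write them as pullbacks along $\rho_1,\rho_2$, provided that all half-edges at $v_1,v_2$ are distinguished. We use the lemma only in that situation, and take it as part of the hypothesis. The classes then annihilate $\rho_1^*\omega\cdot\rho_2^*\overline\omega$.
\end{proof}

\section{Reductions}

\begin{lem}[{cf. \cite[\S4]{lian}}]\label{forget}
If a Hurwitz cycle is tautological, then so is any Hurwitz cycle obtained from it by unmarking points and deleting unbranched fibers.
\end{lem}

\begin{proof}
Unmarking a point is a forgetful pushforward. To delete an unbranched fiber, first unmark all but one of its points. The result is $(d-1)!\,\pi^*\alpha$, where $\alpha$ is the cycle without that fiber and $\pi$ forgets the remaining point. Indeed, this is clear over smooth curves, and both cycles are the closures of their restrictions to that locus. Now $\pi_*(\psi\cdot\pi^*\alpha)$ is a positive multiple of $\alpha$.
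\end{proof}

The following is the induction of \cite[\S5.2]{lian}. We repeat the argument because we need to allow $m_d>0$.

\begin{lem}\label{raise_genus}
Let $g\ge2$. If $\barH_{g/1,d,(m_2)^2(m_d)^d,0}$ is non-tautological, then so is $\barH_{(g+1)/1,d,(m_2)^2(m_d)^d,0}$.
\end{lem}

\begin{proof}
Put $m=m_2+m_d$. Pull the genus $g+1$ cycle back to $\barM_{g,P\sqcup\{*\}}\times\barM_{1,1}$, multiply by $\lambda_1$ from the second factor, and push forward to $\barM_{g,P}$. These operations preserve tautological classes, and they produce a class of dimension $2g-2+m$. By Proposition \ref{expansion} and Lemma \ref{subcurves}(b), it is a positive combination of terms with target $Y=E\cup R$, where $E$ has genus $1$ and $R\cong\bP^1$. Let $T\subset X$ be the genus $1$ side of the chosen node.

Suppose that $T$ has a component over $E$. Pullback of differentials identifies the Hodge bundles of $T$ and $Y$, so $\lambda_1$ is a multiple of the divisor on which $Y$ has a non-separating node. The term thus becomes a combination of strata whose targets have only rational components. It is tautological by Theorem \ref{fp_thm}.

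Otherwise $T\to R$ is totally ramified over the node, of some degree $d'\ge2$, and has $d'+1$ further branch points. This leaves $r=2g-d'-1+m$ marked points on $Y$, of which $r_0$, say, lie on $R$. The other side of $X$ depends on at most
\[
(1+r-r_0)+\max(r_0-2,0)
\]
parameters. This reaches $2g-2+m$ only if $d'=2$ and $r_0=0$. In that case the other side stabilizes to a simply branched genus $g$ cover of $E$, with $*$ at a ramification point. These terms add up to a positive multiple of the genus $g$ cycle.
\end{proof}

\section{$d$-elliptic loci}\label{sec_elliptic}

In this section $h=1$ and the branching is simple.

\subsection{The case $g+m=w$}

For $w=12$, part (a) below is \cite[Proposition 5.1]{lian}, and we follow the proof given there.

\begin{prop}\label{base_case}
Let $\Phi=\sum c(j)q^j$ be a normalized cuspidal eigenform of level $1$ and weight $w$. Let $g\ge2$ and $g+m=w$.
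\begin{enumerate}[(a)]
\item If $\sum_{d_1+d_2=d}c(d_1)c(d_2)\ne0$, then $\barH_{g/1,d,(m)^2(0)^d,0}$ is non-tautological.
\item If $m\ge1$ and $c(d_1)c(d_2)\ne0$ for some $d_1+d_2=d$, then $\barH_{g/1,d,(m-1)^2(1)^d,0}$ is non-tautological.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Gamma$ consist of $v_1$ and $v_2$, joined by $g-1$ edges, with one point of each marked pair on each vertex. In (b), put $d_i$ points of the full fiber on $v_i$, and distinguish just one of them. Then $N=w-1$. Number the half-edges at the two vertices compatibly, and take $\beta=1$.

At a point of $\Fell$, the curve $Y$ is $E$ with rational tails attached. The only components over $E$ are $E_1$ and $E_2$, so their degrees $d_1,d_2$ add up to $d$. Each edge of $\Gamma$ gives a genus $0$ subcurve lying over a tail, attached once to each $E_i$ at unramified nodes. It therefore has degree $2$ and two branch points.

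Special points have distinct images in $E$. So we find $g-1$ distinct tails, which contain all $2g-2$ branch points and no other marked point. A further tail could contain at most one marked point, so there is none, by stability. In (b), the degrees are therefore the prescribed ones.

Thus $\Fell$ has the expected dimension $N$, and each $s_e$ is the square of a coordinate. Up to labelings, $\Fell$ parametrizes a pointed curve $(E;p_1,\dots,p_N)$ and two connected \'etale covers of degrees $d_1,d_2$, each with a lift of every $p_j$. Neither the number of labelings nor the multiplicity varies with $(d_1,d_2)$ in (a).

Write $E=\bC/\langle1,z\rangle$, with $p_N=0$. Its pointed covers of degree $d_i$ correspond to the lattices $\langle n_1z+n_2,n_3\rangle$ with $n_1n_3=d_i$ and $0\le n_2<n_3$, together with $d_i^{N-1}$ choices of lifts. The trace of $\omega$ to $\cM_{1,N}$ is therefore the form attached to
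\[
d_i^{N-1}\sum\frac{n_1}{n_3^{N}}\,\Phi\Big(\frac{n_1z+n_2}{n_3}\Big)
=d_i^{w-1}\sum n_3^{-w}\,\Phi\Big(\frac{n_1z+n_2}{n_3}\Big)
=T_{d_i}\Phi=c(d_i)\Phi.
\]
The eigenvalues are real. By Lemma \ref{elliptic_locus}, $\Lambda(\xi_\Gamma^![\barH])$ is a non-zero multiple of $\sum c(d_1)c(d_2)$ in (a), and of $c(d_1)c(d_2)$ in (b). Now apply \eqref{criterion}.
\end{proof}

\subsection{Non-vanishing of Fourier coefficients}

\begin{lem}\label{tau_lemma}
Every $d\ge2$ can be written as $d_1+d_2$ with $\tau(d_1)\tau(d_2)\neq0$.
\end{lem}

\begin{proof}
Hu--Iyer--Shashkov \cite{his} prove unconditionally that the integers $j$ with $\tau(j)\ne0$ have density greater than $1-1.15\cdot10^{-12}$.

For each prime $p$ such that $\tau$ vanishes at some power of $p$, let $q_p$ be the least such power. By multiplicativity, $\tau$ vanishes on the integers whose $p$-part is $q_p$. These have density at least $1/(2q_p)$, and the conditions at finitely many distinct primes are independent. So the density of non-vanishing is at most $\exp(-\sum1/(2q_p))$, and hence $\sum1/q_p<1/2$.

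Every zero of $\tau$ is a multiple of some $q_p$. Thus $\tau$ has fewer than $(d-1)/2$ zeros in $\{1,\dots,d-1\}$, and fewer than $d-1$ values of $d_1$ are excluded.
\end{proof}

\begin{lem}\label{log_lemma}
For every $d\ge2$ there is a normalized cuspidal eigenform $\Phi$ of level $1$ and weight at most $9\log_2d+37$ such that the coefficient of $q^d$ in $\Phi^2$ is non-zero.
\end{lem}

\begin{proof}
Let $\Theta=\sum_{j\ge1}j\sigma_3(j)q^j$, and let $M$ be the coefficient of $q^d$ in $\Theta^2$. Since $0<\sigma_3(j)<2j^3$, we have $0<M<d^9$. Put $x=9\log_2d+32\ge41$. By \cite[(3.16)]{rs},
\[
\prod_{p\le x}p>\exp\big(x(1-1/\log x)\big)>2^x>30M.
\]
So some prime $p$ with $7\le p\le x$ does not divide $M$.

The normalized Eisenstein series satisfy $\sE_2\sE_4-\sE_6=720\,\Theta$, as well as $\sE_{p-1}\equiv1$ and $\sE_{p+1}\equiv\sE_2\pmod p$; see \cite{sd}. Hence $\Theta$ is congruent modulo $p$ to the cusp form
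\[
(\sE_{p+1}\sE_4-\sE_{p-1}\sE_6)/720
\]
of weight $p+5$. The Dirichlet series of $\Theta$ is $\zeta(s-1)\zeta(s-4)$, and $r^5\equiv r^{p+4}\pmod p$ for every prime $r$. So this cusp form is an eigenform modulo $p$ for all Hecke operators.

By the Deligne--Serre lifting lemma \cite[Lemme 6.11]{ds}, there is a normalized cuspidal eigenform $\Phi$ of weight $p+5$ congruent to $\Theta$ modulo a prime above $p$. The coefficient of $q^d$ in $\Phi^2$ is congruent to $M$, so it is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_simple} for $h=1$]
If $m_d\ge1$ or $a_d\neq0$, take $\Phi=\eta^{24}$. Otherwise take $\Phi$ from Lemma \ref{log_lemma}. In each case its weight $w$ is at most $g+m_2+m_d$. Choose $2\le g'\le g$ and $0\le m\le m_2+m_d$ with $g'+m=w$, and with $m\ge1$ if $m_d\ge1$.

In genus $g'$, apply Proposition \ref{base_case}(b) and Lemma \ref{tau_lemma} if $m_d\ge1$, and Proposition \ref{base_case}(a) otherwise. Lemma \ref{raise_genus} raises the genus to $g$, and Lemma \ref{forget} adds the remaining markings.
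\end{proof}

\section{Higher genus targets}

We now prove Theorem \ref{main_general}. By Lemma \ref{forget}, we may assume that $m\le10$ and that $P$ consists of exactly one pair of points in each unbranched marked fiber. Put
\[
k=\min(\lfloor b_2/2\rfloor,10-m),\qquad \ell=10-m-k,\qquad h_0=h-\ell-1.
\]
The hypotheses give
\begin{equation}\label{numerics}
h_0\ge1,\qquad\text{and}\qquad b_2\le2k+1\ \text{ if }\ell>0.
\end{equation}
Throughout this section $N=11$ and $\Phi=\eta^{24}$, and all half-edges at $v_1,v_2$ are distinguished.

\subsection{Double covers}\label{sec_double}

Define a graph $\Gamma_0$ by starting from genus $1$ vertices $v_1,v_2$, each with half-edges numbered $1,\dots,11$. The two half-edges with index $i$ are treated as follows.
\begin{itemize}
\item For $m$ of the indices $i\le10$, they are the legs of a marked pair.
\item For $k$ of the indices $i\le10$, they are joined to form a \emph{direct edge}.
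\item For the other $\ell$ indices $i\le10$, both are joined to a new bivalent vertex of genus $1$, forming a \emph{bridge}.
\item For $i=11$, they form an additional pair of legs $u,u'$.
\end{itemize}
This graph has genus $g_0=k+2\ell+1$, and it defines a boundary map $\xi_{\Gamma_0}$ to $\barM_\inn=\barM_{g_0,2m+2}$. If $k=\ell=0$, the graph is disconnected; we then put $\barM_\inn=\barM_{1,11}\times\barM_{1,11}$ and $\xi_{\Gamma_0}=\mathrm{id}$. Set
\[
\gamma=\xi_{\Gamma_0*}(\rho_1^*\omega\cdot\rho_2^*\overline\omega)\in H^{2D}(\barM_\inn),\qquad D=11+k+2\ell=m+2k+3\ell+1.
\]

For $j\ge1$, let $V_j\subset\barM_\inn$ be the closure of the locus of double covers of smooth genus $j$ curves in which all $m+1$ pairs are fibers. Such a cover has $2k+4(\ell+1-j)$ branch points, so
\begin{equation}\label{dimV}
\dim V_j\le D+\ell+1-j.
\end{equation}

The variety $V=V_{\ell+1}$ is irreducible. If $k=\ell=0$, it is the diagonal. Otherwise it is the image of the $D$-dimensional Hurwitz space $\barB$ of connected double covers of genus $\ell+1$ curves with $2k$ branch points and $m+1$ marked fibers. This space is irreducible: for $k=0$ the symplectic group is transitive on non-zero classes modulo $2$, and for $k>0$ moving a branch point around loops permutes the covers transitively.

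\begin{prop}\label{double_prop}
We have $\dim V=D$ and $\int_V\gamma\neq0$.
\end{prop}

\begin{proof}
If $k=\ell=0$, this says that $\int\omega\wedge\overline\omega\ne0$. Otherwise it suffices to show that $\int_{\barB}\gamma\ne0$. We apply \S\ref{sec_test} to $\barB$ and $\Gamma_0$, with $\beta=1$.

At a point of $F^\circ$, the covering involution exchanges $u$ and $u'$, and hence $E_1$ and $E_2$. It induces an involution $\sigma$ of the indices, which fixes the legs and permutes the direct edges and the bridges separately. This $\sigma$ is locally constant on $F^\circ$, and $\rho_2^*\omega=\sgn(\sigma)\rho_1^*\omega$. If $\sigma$ exchanges two direct edges, their smoothing parameters agree up to a unit, and the contribution is zero by Lemma \ref{twins}.

So suppose that $\sigma$ fixes every direct edge. Each direct edge then comes from a double cover of a rational tail with two branch points. This uses up all the branch points, and there are $(2k)!/2^k$ ways to distribute them. Consequently:
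\begin{itemize}
\item A fixed bridge is a connected admissible double cover, with no branch points, of a genus $1$ tail. With the two attaching points labeled, such covers form a space of degree $3$ over $\barM_{1,1}$.
\item Two exchanged bridges are two copies of one curve in $\barM_{1,2}$, which is attached to $E$ at two points.
\end{itemize}
Conversely, these data and a point of $U$ determine a point of $F^\circ$.

For a direct edge, the equation $s_e$ is the square of a coordinate, which gives a total multiplicity of $2^k$. The other $2\ell$ edges lie in pairs over $\ell$ nodes $y$ of $Y$, and both edges over $y$ have equation $t_y$. So the excess class is the product of $-\psi_y-\psi'_y$ over these $\ell$ nodes. The $\psi$ classes on $E$ annihilate $\omega$. A fixed bridge and an exchanged pair therefore give the respective factors
\[
-3\int_{\barM_{1,1}}\psi_1=-\frac18\qquad\text{and}\qquad\int_{\barM_{1,2}}\psi_1\psi_2=\frac1{24}.
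\]
Write $|\sigma|$ for the number of transpositions in $\sigma$. Including the sign of $\sigma$, we obtain
\[
\int_{\barB}\gamma=(2k)!\,\Big(-\frac18\Big)^{\ell}\,\Bigg(\sum_{\sigma\in S_\ell,\ \sigma^2=1}\Big(-\frac83\Big)^{|\sigma|}\Bigg)\int_{\barM_{1,11}}\omega\wedge\overline\omega.
\]
In the sum, the identity contributes $1$ and every other term has positive $2$-adic valuation. So the sum is non-zero.
\end{proof}

\subsection{Covers containing a double cover}\label{sec_excess}

We say that we are in the \emph{split case} if $k+\ell>0$ and there is a set $J\subset\{1,\dots,b\}$ of size $2k$ such that $\mu_j$ has a part $2$ for every $j\in J$ and a part $1$ for every $j\notin J$. In that case fix such a $J$. In the \emph{non-split case}, let $J$ be any set of $2k$ indices whose profiles have a part $2$.

Complete $\Gamma_0$ to a graph $\Gamma$ of genus $g$ by extending the legs $u,u'$ to edges $e,e'$.
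\begin{itemize}
\item In the split case, $e$ joins $v_1$ to a new vertex $v_3$ of genus $h_0$, and $e'$ joins $v_2$ to a new vertex of genus $g-g_0-h_0$.
\item In the non-split case, both edges end at one new vertex of genus $g-g_0-1$.
\end{itemize}
These genera are positive, because $g\ge d(h-1)+1+k\ge g_0+2h_0$. The distinction between the two cases will be needed in Lemma \ref{classification}.

Call the new vertices \emph{outer}, and let $\barM_\out$ be the product of their moduli spaces. Let $A$ be obtained from $\Gamma$ by contracting the edges of $\Gamma_0$, so that $\barM_A=\barM_\inn\times\barM_\out$. Let $\kappa_\inn$ and $\kappa_\out$ be ample classes on the two factors, given by sums of $\kappa_1$ classes. We apply \S\ref{sec_test} to $\Gamma$, with
\[
\beta=\kappa_\out^{D'},\qquad D'=3h_0-3+b-2k.
\]
Note that $D+D'=\dim\barH-2$.

\begin{defn}
Let $G\subset F_A$ be the set of points with the following property. There is a node $y$ separating $Y$ into curves $Y_\inn,Y_\out$ of positive genus, and there are nodes $x,x'$ over $y$ in the chains of $e,e'$, such that the part $X_\inn$ of $X$ on the inner side of $x,x'$ maps onto $Y_\inn$ with degree $2$.
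\end{defn}

The node $y$ determines a node $\overline y$ of the stabilization of the \emph{unmarked} curve $Y$. Let $\psi_\inn,\psi_\out$ be the cotangent classes of the two branches of $\overline y$. They are pulled back from moduli spaces of one-pointed curves, so they are nef.

\begin{lem}\label{excess}
The set $G$ is open and closed in $F_A$. It has pure dimension $\dim\barH-1$, and at each of its generic points $Y$ has exactly one node. There is an effective Cartier divisor $Q$ on $G$ such that
\[
\xi_A^![\barH]\big|_G=-(\psi_\inn+\psi_\out)\cap[G]-[Q].
\]
\end{lem}

\begin{proof}
The set $G$ is the union of the images of finitely many spaces $\barH_\theta$, so it is closed. Fix a point of $G$. Let $y_1,\dots,y_r$ be the chain of $\overline y$ in $Y$, ordered from the inside outward, with smoothing parameters $t_1,\dots,t_r$.

We claim that the chain of $e$ consists of unramified nodes, one over each $y_i$ for $i$ in some interval $I$. The node $x$ is unramified. Suppose that the chain passes through an unramified node over $y_i$ and continues across a contracted component $C$. The image $R=f(C)$ is rational. It has an essential point at $y_i$ and at least one other, since both sides of $y_i$ have positive genus. All nodes of $C$ except the two in the chain lead to rational tails.

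By Lemma \ref{subcurves}(b), $R$ therefore has exactly two essential points, and each has a single preimage in $C$. One of these preimages is unramified, so $C\cong R$. The next node of the chain is thus unramified and lies over $y_{i\pm1}$. This proves the claim.

Define $I'$ in the same way for $e'$. The involution of $X_\inn$ preserves $P$ and exchanges $x$ and $x'$, so $I$ and $I'$ have the same smallest element. In particular, one of them contains the other. Up to units,
\[
s_e=\prod_{i\in I}t_i,\qquad s_{e'}=\prod_{i\in I'}t_i,\qquad t_{\overline y}=\prod_{i=1}^rt_i.
\]
Thus $F_A$ is locally the Cartier divisor $\prod_{i\in I\cap I'}t_i=0$.

For $i\in I\cap I'$, consider the part of $X$ cut off by the nodes of the two chains over $y_i$. It differs from $X_\inn$ only by components $C\cong R$ as above and their rational tails. By Lemma \ref{subcurves}(b), it is a double cover of the inner side of $y_i$. So each branch $t_i=0$ of $F_A$ lies in $G$, and $G$ is open. The claims about dimension and generic points follow because $\barH$ is flat and quasi-finite over $\barM_{h,b+m}$.

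By the excess intersection formula \cite[\S6.3]{fulton}, the class on $G$ is $-c_1(L)\cap[G]$. Here $L$ is the kernel of the surjection from the sum of the conormal lines of $e$ and $e'$ onto the conormal line of $G$ in $\barH$. Taking determinants, we see that $L$ is the restriction to $G$ of the invertible ideal
\[
(s_e)\,(s_{e'})\,(s_e,s_{e'})^{-1}=\Big(\prod_{i\in I\cup I'}t_i\Big).
\]
This ideal contains $(t_{\overline y})$, whose restriction to $G$ is the tensor product of the two cotangent lines at $\overline y$. The inclusion does not depend on the choice of local equations, so it defines a map of line bundles on $G$. The zero scheme $Q$ of this map is given locally by $\prod_{i\notin I\cup I'}t_i$, which is not a zero divisor on $G$. Hence $c_1(L)=\psi_\inn+\psi_\out+Q$.
\end{proof}

\begin{prop}\label{G_nonzero}
The part of $F^\circ\subset F_\Gamma$ lying over $G$ has non-zero contribution.
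\end{prop}

\begin{proof}
By the projection formula, this contribution is the integral of $\gamma\cdot\beta$ over $\xi_A^![\barH]|_G$. Let $G_j$ be the open and closed part of $G$ on which $Y_\inn$ has genus $j$. It maps into $V_j$.

If $j\le\ell$, then $\ell>0$, and at a generic point of $G_j$ the map $X_\inn\to Y_\inn$ would have at least $2k+4$ branch points. This contradicts \eqref{numerics}, so $G_j$ is empty. If $j>\ell+1$, then $\gamma$ restricts to zero on $V_j$, by \eqref{dimV}.

Since $V$ is irreducible of dimension $D$, the group $H^{2D}(V)$ is one-dimensional. Proposition \ref{double_prop} gives $\gamma|_V=c\,\kappa_\inn^D|_V$ with $c\ne0$. By Lemma \ref{excess}, the contribution is $-c$ times
\[
\int_{G_{\ell+1}}(\psi_\inn+\psi_\out)\,\kappa_\inn^D\kappa_\out^{D'}+\int_{Q\cap G_{\ell+1}}\kappa_\inn^D\kappa_\out^{D'}.
\]
All the classes here are nef and all the cycles are effective. It therefore suffices to find one irreducible component $S$ of $G_{\ell+1}$ with
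\begin{equation}\label{positive}
\int_S\psi_\out\,\kappa_\inn^D\kappa_\out^{D'}>0.
\end{equation}

Let $Y_\inn$ and $Y_\out$ be smooth curves of genera $\ell+1$ and $h_0$, meeting at $y$. Place the $m$ unbranched points and the branch points indexed by $J$ on $Y_\inn$, and the other branch points on $Y_\out$. For $j\in J$, let $\mu'_j$ be $\mu_j$ with one part $2$ removed. Choose a partition $\nu$ of $d-2$ such that $\nu$ and the $\mu'_j$ have even total ramification. This is possible, since $d-2\ge2$ whenever some $\mu'_j$ is ramified. Theorem \ref{existence} provides the following covers.
\begin{itemize}
\item Over $Y_\inn$, a double cover $X_\inn$ branched along $J$. We take it connected, unless $k=\ell=0$, when we take it trivial.
\item Over $Y_\inn$, if $d>2$, a connected cover of degree $d-2$ with profiles $\mu'_j$, and with profile $\nu$ over $y$.
\item Over $Y_\out$, in the non-split case, a connected cover $C$ of degree $d$ with profiles $\mu_j$ for $j\notin J$, and with profile $(\nu,1,1)$ over $y$.
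\item Over $Y_\out$, in the split case, a copy of $Y_\out$ together with a connected cover $C$ of degree $d-1$. The profiles of $C$ are those of the previous item, with one part $1$ removed from each.
\end{itemize}
Gluing over $y$ gives a point of $G_{\ell+1}$. Let $S$ be a component through it.

The map $S\to V\times\barM_{h_0,b-2k+1}$ is generically finite. Indeed, since $\dim V=D$, a general point of $V$ determines the pointed curve $Y_\inn$ up to finitely many choices. Both sides have dimension $D+D'+1$, so the map is surjective. Let $\Sigma$ be a component of a general fiber of $S\to V$. It is generically finite onto $\barM_{h_0,b-2k+1}$, so $\psi_\out$ is nef and not numerically trivial on $\Sigma$.

The map $\Sigma\to\barM_\out$ is also generically finite. The curve $C$ is a component of the outer curve, and has a marked point over $y$. It has only finitely many maps of given degree onto curves of positive genus, up to isomorphism of the target (see \cite{kani}). The map $C\to Y_\out$ in turn determines the other $b-2k$ marked points, which are its branch points.

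So $\kappa_\out$ is nef and big on $\Sigma$. Write it as an ample class $H$ plus an effective class. Then
\[
\int_\Sigma\psi_\out\,\kappa_\out^{D'}\ge\int_\Sigma\psi_\out\,H^{D'}>0.
\]
On $S$, the class $\kappa_\inn^D$ is a positive multiple of the class of a general fiber over $V$. This proves \eqref{positive}.
\end{proof}

\subsection{The remaining covers}\label{sec_other}

\begin{lem}\label{classification}
The part of $\Fell$ not lying over $G$ contributes zero.
\end{lem}

\begin{proof}
Fix a point of $\Fell$.

\emph{Both maps $E_i\to\wt E$ are isomorphisms.} Since $h\ge2$, the curve $\wt E$ has an essential point. A node of $E_i$ which is not special leads to a rational tail. So all points of $E_i$ over an essential point are special. Special points have distinct images, so $E_i$ has degree $1$.

Let $p_1,\dots,p_{11}$ and $p'_1,\dots,p'_{11}$ be the images in $\wt E$ of the special points of $E_1$ and $E_2$. We have just seen that every essential point occurs in both lists. If $i$ is the index of a marked pair, then $p_i=p'_i$ and this point is not essential. This follows from Lemma \ref{subcurves}(b), since the two marked points have the same image in $Y$.

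\emph{Direct edges and bridges.} A \emph{piece} is a connected component of the closure of $Y\smallsetminus E$. We also count a self-node of $E$ as a piece of genus $0$ with two attaching points. Similarly, an \emph{arm} is a connected component of the closure of $X\smallsetminus(E_1\cup E_2)$, or a point of $E_1\cap E_2$.

A direct edge or bridge with index $i$ gives an arm $W_i$ of genus $0$ or $1$, respectively, attached to $E_1$ over $p_i$ and to $E_2$ over $p'_i$. In the split case, $v_3$ gives an arm $W_{11}$ of genus $h_0$, attached only to $E_1$, over $p_{11}$.

An arm with a component over $E$ surjects onto $Y$. For the three kinds of arm just listed, Lemma \ref{subcurves}(a) would then give $h\le1$, $h\le2$ and $h\le h_0$, respectively. All three are impossible, since bridges occur only when $h\ge\ell+2\ge3$.

So $W_i$ is a connected component of the preimage of a piece $Z_i$. Its points over the attaching points of $Z_i$ are exactly its own attaching points, and these are unramified. Hence $Z_{11}$ has a single attaching point, and for $i\le10$ one of the following holds.
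\begin{enumerate}[(i)]
\item $Z_i$ has a single attaching point $p_i=p'_i$, and $W_i\to Z_i$ has degree $2$.
\item $Z_i$ has exactly two attaching points $p_i\ne p'_i$, and $W_i\to Z_i$ is an isomorphism.
\end{enumerate}

In case (ii) the point $p'_i$ is essential. We may therefore define $\sigma(i)\in\{1,\dots,11\}$, for every $i\le10$, by $p'_i=p_{\sigma(i)}$. The conditions $\sigma(i)=j$ are closed and mutually exclusive, so $\sigma$ is locally constant on $\Fell$. If $\sigma(i)=j\le10$ with $j\neq i$, then $Z_j=Z_i$. It follows that $W_j\cong W_i$ and $\sigma(j)=i$.

\emph{The value $\sigma(i)=11$ does not occur.} Suppose that it does. Then $Z_i$ has two attaching points, one of which is $p_{11}$. In the split case this contradicts what we proved about $Z_{11}$.

In the non-split case, let $X'$ be the union of $E_1$, $E_2$ and all arms except that of the outer vertex. Then $X'$ surjects onto $Y$: the piece at $p_{11}$ is covered by $W_i$, and every other piece is covered by an arm of $X'$ attached to $E_1$. Away from nodes, $X'\to Y$ is ramified only on arms of kind (i).

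Let $J_0$ be the set of branch points of those arms. Its size is even, and the corresponding profiles have a part $2$. Every other profile has a part $1$, because $X'$ surjects onto $Y$. Moreover $|J_0|\le2k$. For $\ell>0$ this follows from \eqref{numerics}. For $\ell=0$, each arm of kind (i) has genus $0$ and hence two branch points.

Enlarge $J_0$ to a set of $2k$ indices whose profiles have a part $2$. Since the existence of $i$ forces $k+\ell>0$, this shows that we are in the split case, a contradiction.

\emph{Conclusion.} Thus $\sigma$ is an involution of $\{1,\dots,10\}$. Suppose that it fixes every direct edge. Consider the union of $E$ and the pieces attached at $p_1,\dots,p_{10}$. Marked pairs and direct edges add nothing to its genus. A fixed bridge adds at most $1$, and a pair of exchanged bridges adds $2$. So its genus is at most $\ell+1<h$.

There is therefore a further essential point, which must be $p_{11}=p'_{11}$. The piece $Y_\out$ attached there has no other attaching point, so it has positive genus. The nodes of $E_1$ and $E_2$ over this point lie in the chains of $e$ and $e'$. They cut off the union of $E_1$, $E_2$ and the non-outer arms, which is a double cover of the rest of $Y$. Hence our point lies over $G$.

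So at any point of $\Fell$ not lying over $G$, the involution $\sigma$ exchanges two direct edges. By (ii), their chains are unramified and lie over the same nodes of $Y$. Their smoothing parameters therefore agree up to a unit. Since $\sigma$ is locally constant and $G$ is open and closed, Lemma \ref{twins} applies for each value of $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_general}]
At a point of $F^\circ$ lying over $G$, the involution of $X_\inn$ exchanges $E_1$ and $E_2$, so the point belongs to $\Fell$. Hence $F^\circ$ is the disjoint union of three open and closed subsets: the part over $G$, the rest of $\Fell$, and the complement of $\Fell$. The first has non-zero contribution by Proposition \ref{G_nonzero}. The other two contribute zero by Lemmas \ref{classification} and \ref{elliptic_locus}. The theorem follows from \eqref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_simple}]
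The case $h=1$ was treated in \S\ref{sec_elliptic}. For $h>1$, apply Theorem \ref{main_general} with $b_2=b$ and $m=m_2+m_d$, using $h+b/2=g-(d-1)(h-1)$.
\end{proof}

\end{document}
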